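\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\mol}{\mathrm{mol}}
\newcommand{\wall}{\mathrm{wall}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{\bf Equilibrium states of random billiards\\ by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{random billiard with microstructure}, a molecule scatters off a wall that is itself a mechanical system in a random state. Cook and Feres proved that the resulting Markov operator preserves the Gibbs distribution at the temperature of the wall, or the microcanonical distribution if the wall is rigid. We give a short proof in the same generality, allowing curvature, potentials, corners and internal degrees of freedom. It has two steps: (1) a test function of the outgoing state is extended so as to be constant along whole trajectories; (2) its derivative along the motion, which is zero, is integrated by parts over phase space. The proof uses no symplectic geometry, no Jacobian of the dynamics, and no prior invariance theorem, not even Liouville's. Self-adjointness of the operator and the polar form of the invariant volumes follow in a few lines.
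\end{abstract}

\section{Introduction}

We first recall the model of \cite{CF}, state its main theorem, and compare the proof given here with earlier ones.

\subsection{Physical motivation}

A gas in equilibrium with a wall should remain in equilibrium after its molecules hit the wall. In kinetic theory this is usually imposed on the boundary condition. Cook and Feres \cite{CF} derived it from a general Newtonian model of the wall and the molecule, and so recovered the Knudsen cosine law and the boundary Maxwell-Boltzmann distribution. Related models are studied in \cite{FNZ}, and the physical role of phase volume in thermalization by collisions is discussed in \cite{EEBP}. Our aim is to show how little the derivation needs.

\subsection{The scattering set-up}\label{setup}

The configurations of molecule and wall form a Riemannian manifold with corners $M$ of dimension $m$. The energy on $TM$ is $E(q,v)=\frac12\|v\|^2+U(q)$, with $U$ smooth. The region where the two subsystems do not interact is a Riemannian product
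$$\overline M_\mol\times(a_0,\infty)\times\mathbb T^k\times M_\wall,\qquad a_0<0,$$
on which $U$ is the sum of a function on $\overline M_\mol$ and a function on $M_\wall$. The two middle factors locate the center of mass of the molecule.

As in \cite[\S5.1]{CF}, cut $M$ along $S:=\overline M_\mol\times\{0\}\times\mathbb T^k\times M_\wall$ and keep the side containing the interaction. Delete the corners. From now on $M$ is a smooth manifold with boundary, not necessarily compact or orientable, and $S$ is open and closed in $\partial M$. Let $\nu$ be the inward unit normal and $Rv:=v-2\langle v,\nu\rangle\nu$. Write $N_\partial^\pm$ and $N_S^\pm$ for the sets of vectors with $\pm\langle v,\nu\rangle>0$ based on $\partial M$ and on $S$, respectively.

A \emph{collision event} is a trajectory that starts in $N_S^+$, ends in $N_S^-$, and in between obeys Newton's equation in the interior of $M$, except for finitely many transversal \emph{bounces} $v\mapsto Rv$ on $\partial M\setminus S$. Let $D\subset N_S^+$ be the set of initial states of collision events. The \emph{return map} $T:D\to N_S^+$ sends the initial state to the reflection of the final state. It satisfies $E\circ T=E$, and it is injective because events can be run backwards.

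We keep the standing assumption of \cite[\S\S1.2, 1.5]{CF} that $T$ is defined almost everywhere on $N_S^+$, or on the chosen energy level when the energy is fixed. This is what makes the operator below well defined. Their further assumptions, on finite phase volume and on smoothness of $T$, will not be used.

\subsection{The Markov operator}

Let $\mathbb H=\mathbb R^k\times(0,\infty)$ be the set of incoming velocities $(w,u)$ of the center of mass, $u$ being the component along $\nu$. Put $N_\mol:=T\overline M_\mol\times\mathbb H$ and $N_\wall:=TM_\wall$. Apart from the null set lying over the deleted corners,
\begin{equation}\label{split}
N_S^+=N_\mol\times\mathbb T^k\times N_\wall,\qquad E=E_\mol+E_\wall .
\end{equation}
Let $\pi:N_S^+\to N_\mol$ be the projection. A probability measure $\eta$ on $\mathbb T^k\times N_\wall$ determines an operator $P$, acting on measures and on functions on $N_\mol$ by
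$$\mu P:=(\pi\circ T)_*(\mu\otimes\eta),\qquad (P\varphi)(s):=\int\varphi\bigl(\pi T(s,y)\bigr)\,d\eta(y).$$
A probability measure $\mu$ is \emph{stationary} if $\mu P=\mu$.

\subsection{Overview of the results}

The \emph{Liouville measure} on a tangent bundle is Riemannian volume on the base times Euclidean volume on the fibers. Denote it by $\lambda$, $\lambda_\mol$, $\lambda_\wall$ on $TM$, $T\overline M_\mol$, $TM_\wall$. On $N_\mol$ define
$$d\sigma_\mol:=u\,du\,dw\,d\lambda_\mol .$$
On a level set $E_\mol=\En$ the variable $u$ is determined by the others, and there we put $d\sigma_\mol^\En:=dw\,d\lambda_\mol$. Let $dx$ be Lebesgue measure on $\mathbb T^k$. The sign $\propto$ will mean equality after normalization to mass $1$, and presupposes that this normalization is possible.

\begin{theorem}[{\cite[Theorem 1]{CF}}]\label{main}
The measure $\mu$ is stationary for $P$ in each of the following cases.
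\begin{enumerate}
\item $M_\wall$ is a point, $d\eta\propto dx$, and $\mu\propto\sigma_\mol^\En$ is the microcanonical distribution of energy $\En$.
\item $d\eta\propto e^{-\beta E_\wall}\,dx\,d\lambda_\wall$, and $\mu\propto e^{-\beta E_\mol}\sigma_\mol$ is the Gibbs distribution with the same parameter $\beta$.
\end{enumerate}
For a point molecule, $\mu$ is the Knudsen cosine law in case 1 and the boundary Maxwell-Boltzmann distribution in case 2.
\end{theorem}

The proof is completed in Subsection \ref{product}. Cook and Feres write these measures as differential forms. Subsection \ref{forms} checks that the definitions agree, and recovers the polar description of their Theorem 4.

The system is called \emph{symmetric} if there are measurable automorphisms $\widetilde J,\widetilde S$ of $N_S^+$ with three properties. They preserve each energy level together with its billiard measure, given by (\ref{sigma}) below. They cover one and the same bijection of $N_\mol$. Finally, $\widetilde JT=T^{-1}\widetilde J$ and $\widetilde ST=T\widetilde S$.

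\begin{theorem}[{\cite[Theorem 2]{CF}}]\label{sa}
In both cases $P$ has norm $1$ on $L^2(N_\mol,\mu)$, and it is self-adjoint if the system is symmetric.
\end{theorem}

We do not revisit the two-masses example of \cite[Theorem 3]{CF}.

The substance of Theorem \ref{main} is that $T$ preserves $\mu\otimes\eta$. The proof in \cite[\S5]{CF} builds volume forms on energy levels from the Sasaki metric, studies the symplectic form on the boundary of each level, applies Stokes' theorem to cylinders of orbits, and decomposes the energy levels of a product. A shorter classical route starts from Liouville's theorem, deduces that a free flight from boundary to boundary preserves flux, checks that a reflection does too, and passes from this one-step map to the return map. For versions of it see \cite[Chapter 6]{CFS}, \cite[Appendix 2]{LT} and \cite[\S6.1]{Ru}. Both routes carry a form or a measure along the motion and must show that it does not change.

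We carry a function instead, which is unchanged by construction. One integration by parts then handles the whole collision event, however many bounces it has. This is a weak form of the classical flux picture, and its ingredients are known. Proposition \ref{green} is the Green identity of transport theory (see \cite{BP}). Extending boundary data to be constant along trajectories is a common device in integral geometry (see \cite{PSU}). The passage from invariance to stationarity in Section \ref{rds} is that of \cite{CF}, condensed. Our contribution is the observation that, applied to entire broken trajectories, the first two replace all of the invariance theory above.

\section{Invariant and stationary measures}\label{rds}

This section reduces both theorems to a property of $T$.

\begin{proposition}\label{reduce}
Suppose that $T$ preserves $\rho:=\mu\otimes\eta$. Then $\mu P=\mu$, and $P$ has norm $1$ on $L^2(N_\mol,\mu)$. If, in addition, some map $Q$ preserves $\rho$ and satisfies $\pi Q=\pi$ and $TQ=QT^{-1}$, then $P$ is self-adjoint.
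\end{proposition}

\begin{proof}
We have $\mu P=\pi_*T_*\rho=\pi_*\rho=\mu$. By Jensen's inequality $\|P\varphi\|^2\le\int|\varphi(\pi T\xi)|^2\,d\rho(\xi)=\|\varphi\|^2$, with equality for $\varphi=1$. For the last claim, substitute first $Q\xi$ and then $T\xi$ for $\xi$:
\begin{align*}
\langle P\varphi,\psi\rangle=\int\varphi(\pi T\xi)\,\overline{\psi(\pi\xi)}\,d\rho
&=\int\varphi(\pi T^{-1}\xi)\,\overline{\psi(\pi\xi)}\,d\rho\\
&=\int\varphi(\pi\xi)\,\overline{\psi(\pi T\xi)}\,d\rho=\langle\varphi,P\psi\rangle.\qedhere
\end{align*}
\end{proof}

\section{Invariance of the billiard measure}

\subsection{Definitions}

Given coordinates $q$ on $M$, let $p_i:=\langle v,\partial/\partial q_i\rangle$ be the momenta. Then $d\lambda=dq\,dp$, since the factors $\sqrt{\det g_{ij}}$ from base and fiber cancel. Newton's equation is the equation of the vector field
$$X=\sum_i\left(\frac{\partial E}{\partial p_i}\frac{\partial}{\partial q_i}-\frac{\partial E}{\partial q_i}\frac{\partial}{\partial p_i}\right).$$
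Near the boundary we use charts in which $M$ is $\{q_m\ge0\}$ and $\partial/\partial q_m=\nu$ on $\partial M$. Write $q',p'$ for the first $m-1$ components of $q,p$. Over $\partial M$, the last momentum is $u:=\langle v,\nu\rangle$, the reflection $R$ is $u\mapsto-u$, and $E=H(q',p')+u^2/2$ for a smooth function $H$. Hence $(q',p',E)$ are coordinates on $N_\partial^+$, ranging over the open set $E>H$. The \emph{billiard measure} $\sigma$ on $N_\partial^+$, and its version $\sigma^\En$ on the level $E=\En$, are
\begin{equation}\label{sigma}
d\sigma:=u\,du\,dq'dp'=dE\,dq'dp',\qquad d\sigma^\En:=dq'dp'.
\end{equation}
They do not depend on the chart, because $dq'dp'$ is the Liouville measure of $\partial M$.

\subsection{Integration by parts}

\begin{proposition}\label{green}
If $f$ is a smooth function on $TM$ with compact support, which may meet the boundary, then
$$\int_{TM}Xf\,d\lambda=\int_{N_\partial^+}(f\circ R-f)\,d\sigma .$$
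\end{proposition}

\begin{proof}
Both sides are linear in $f$, so by a partition of unity we may assume that $f$ is supported over one chart. By equality of the mixed partial derivatives of $E$,
$$Xf=\sum_i\left[\frac{\partial}{\partial q_i}\left(f\frac{\partial E}{\partial p_i}\right)-\frac{\partial}{\partial p_i}\left(f\frac{\partial E}{\partial q_i}\right)\right].$$
Every term integrates to zero, except the $q_m$-derivative in a boundary chart, which gives $-\int_{q_m=0}f\,u\,du\,dq'dp'$. Now substitute $-u$ for $u$ in the part where $u<0$.
\end{proof}

\subsection{The return map}

Let $\mathcal O\subset TM$ be the set of states that occur in collision events. It includes the initial and final states, and the states just before and just after each bounce. For $z\in\mathcal O$, let $b(z)$ be the reflection of the final state of the event through $z$. Thus $b$ is constant along each event, equals $T$ on $D$, and has image $D':=T(D)=R(\mathcal O\cap N_S^-)$.

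\begin{proposition}\label{regular}
The sets $\mathcal O\subset TM$ and $D'\subset N_S^+$ are open, $b$ is smooth, and $b^{-1}(K)$ is compact for every compact $K\subset D'$.
\end{proposition}

\begin{proof}
Extend the metric and the potential slightly past $\partial M$. The event through $z\in\mathcal O$ consists of finitely many closed arcs, each meeting $\partial M$ only at its ends, and transversally. Follow it forwards and backwards from $z$, applying the implicit function theorem at each end. Every state of $TM$ near $z$ then lies on an event with the same number of arcs, whose end times and end states depend smoothly on that state. This gives openness and smoothness. It also shows that $R(K)$ is a finite union of compact sets $K_j$ over each of which the arcs vary continuously. So $b^{-1}(K)$ is a finite union of continuous images of the sets $K_j\times[0,1]$.
\end{proof}

\begin{proposition}\label{invariance}
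$T_*(\sigma|_D)=\sigma|_{D'}$, and $T_*(\sigma^\En|_D)=\sigma^\En|_{D'}$ for every $\En$.
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty(D')$, and extend $g$ and $g\circ T$ by zero to $N_S^+$. Define
$$f:=g\circ b\ \text{ on }\mathcal O,\qquad f:=0\ \text{ elsewhere.}$$
By Proposition \ref{regular}, $f$ is smooth and has compact support in $\mathcal O$. It is constant along collision events, so $Xf=0$, and $f\circ R=f$ over $\partial M\setminus S$. On $N_S^+$ we have $f=g\circ T$ and $f\circ R=g$. Proposition \ref{green} therefore reads
\begin{equation}\label{key}
0=\int_{N_S^+}(g-g\circ T)\,d\sigma .
\end{equation}
As $g$ is arbitrary, this is the first claim.

For the second, set $\Delta(\En):=\int_{N_S^+}(g-g\circ T)\,d\sigma^\En$. The integrand is continuous with compact support in $N_S^+$, so $\Delta$ is continuous by (\ref{sigma}). Apply (\ref{key}) to $\chi(E)g$, with $\chi$ any smooth function. Since $E\circ T=E$, we get $\int\chi(\En)\Delta(\En)\,d\En=0$. Hence $\Delta$ vanishes identically.
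\end{proof}

\subsection{Product measures}\label{product}

\begin{proof}[Proof of Theorem \ref{main}]
The Liouville measure of a Riemannian product is the product of the Liouville measures. So in the decomposition (\ref{split}) we have $d\sigma=d\sigma_\mol\,dx\,d\lambda_\wall$, and $d\sigma^\En=d\sigma_\mol^\En\,dx$ when $M_\wall$ is a point. Since the energies add, the measure $\rho=\mu\otimes\eta$ on $N_S^+$ satisfies
$$\rho\propto\sigma^\En\ \text{ in case 1},\qquad\rho\propto e^{-\beta E}\sigma\ \text{ in case 2}.$$
Proposition \ref{invariance} and $E\circ T=E$ give $T_*(\rho|_D)=\rho|_{D'}$. As $\rho(D)=1$, it follows that $\rho(D')=1$ and $T_*\rho=\rho$. By Proposition \ref{reduce}, $\mu P=\mu$.

For a point molecule, $N_\mol=\mathbb H$. In case 1 the energy level is a hemisphere and $\mu$ is the lift to it of $dw$, normalized. Orthogonal projection to the equatorial plane multiplies area by $\cos\theta$, where $\theta$ is the angle between $v$ and $\nu$, so $\mu$ is the cosine law. In case 2, $d\mu\propto\langle v,\nu\rangle e^{-\beta\|v\|^2/2}\,dv$. This is the boundary Maxwell-Boltzmann distribution, the mass being included in the metric.
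\end{proof}

\begin{proof}[Proof of Theorem \ref{sa}]
The norm is given by Proposition \ref{reduce}. For a symmetric system, $Q:=\widetilde S^{-1}\widetilde J$ preserves every $\sigma^\En$, and hence $\rho$. It satisfies $\pi Q=\pi$ and $TQ=QT^{-1}$, so the same proposition gives self-adjointness.
\end{proof}

\subsection{Comparison with the volume forms}\label{forms}

It remains only to match notation with \cite{CF}. There the measures are derived from three forms: $\Omega=(\sum_i dp_i\wedge dq_i)^m$; a form $\Omega^E$ with $\Omega=dE\wedge\Omega^E$; and the restriction $\Omega_S^E$ of $\iota_X\Omega^E$ to an energy level of $N_S^+$. Clearly $|\Omega|=m!\,\lambda$. Near $N_S^+$ we have $\partial E/\partial p_m=Xq_m>0$, so $E$ can replace $p_m$ as a coordinate, and on each energy level
$$\Omega^E=\pm\frac{m!}{Xq_m}\,dq_m\wedge dq'\wedge dp'.$$
Contracting with $X$ and restricting to $q_m=0$ gives $|\Omega_S^E|=m!\,\sigma^\En$. Apply these identities to the wall alone and to the molecule alone, integrating out $\mathbb T^k$ in the latter case. They show that the measures (1.1)--(1.3) of \cite{CF} are those of Theorem \ref{main}.

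Finally, let $h:=\sqrt{2(E-U)}=\|v\|$, and let $d\omega$ be the area element of the unit sphere in $T_qM$. In polar coordinates $dv=h^{m-1}dh\,d\omega=h^{m-2}dE\,d\omega$, and $u=h\cos\theta$. Therefore
$$d\lambda=h^{m-2}\,dE\,d\mathrm{vol}_M\,d\omega,\qquad d\sigma^\En=h^{m-1}\cos\theta\,d\mathrm{vol}_{\partial M}\,d\omega .$$
These are the formulas of \cite[Theorem 4]{CF}, up to constant factors that depend only on $m$.

\end{document}
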